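\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Kind}{\textit{K}-index}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DInd}{D-Ind}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\torus}{\mathfrak{t}}
\newcommand{\gse}{\mathfrak{g}^*_{\mathrm{se}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
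\newcommand{\Hbar}{\overline{\mathcal{H}}}

\begin{document}

\title{A short proof that quantisation commutes with reduction at discrete series representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs proved that $\Spin^c$-quantisation, defined through the analytic assembly map, commutes with reduction at the discrete series of a semisimple group $G$, for cocompact Hamiltonian actions whose momentum maps have strongly elliptic values. We give a short proof of this theorem. Like the original one, it ends with Paradan's theorem for a maximal compact subgroup $K$ acting on a compact cross-section $N$. But we pass from $G$ to $K$ by counting dimensions. The multiplicity of a discrete series representation is the index of an operator that splits into finite-dimensional blocks, one for each eigenvalue of the squared Dirac operator on $N$, and only the eigenvalue zero contributes. The argument needs no Kasparov products, no induction maps in $K$-homology or $K$-theory, and no naturality properties of the assembly map.
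\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the version of the Guillemin--Sternberg conjecture proved by Hochs in \cite{Hochs}. A semisimple Lie group $G$, with maximal compact subgroup $K$, acts in Hamiltonian fashion on a symplectic manifold $(M,\omega)$ with compact orbit space. The quantisation of the action is the class $\mu_M^G[D_M] \in K_0(C^*_rG)$ that the assembly map attaches to a $\Spin^c$-Dirac operator. A discrete series representation $\HH$, with Harish-Chandra parameter $\lambda$, defines a multiplicity map $R_G^{\HH}: K_0(C^*_rG) \to \Z$. If the momentum map has strongly elliptic values and the stabilisers are abelian, then Hochs' theorem is the equality
\begin{equation} \label{eq intro}
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = (-1)^{\frac{\dim G/K}{2}}\, Q(M_{\lambda}, \omega_{\lambda}),
\end{equation}
where $Q(M_{\lambda}, \omega_{\lambda})$ is the quantisation of the reduced space at $-i\lambda$.

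For compact groups, this is a theorem of Paradan \cite{Paradan}. The work in \cite{Hochs} lies in reducing \eqref{eq intro} to that case, applied to a compact submanifold $N$ with $M = G \times_K N$. The reduction rests on a `quantisation commutes with induction' theorem, deduced from the behaviour of the assembly map under products, restrictions and quotients of groups. Shorter proofs of the induction theorem were found by Guo, Mathai and Wang (\cite{GMW}, Theorem 46) and by Hochs and Wang (\cite{HW}, Theorem 5.5). Both use an induction map in equivariant $K$-homology. To get \eqref{eq intro} from them, one must also identify the image of $[D_N]$ under that map, and invoke Lafforgue's computation of $R_G^{\HH}$ on Dirac induced classes (\cite{Lafforgue}, Lemma 2.1.1). In another direction, Hochs and Song \cite{HS} compute $L^2$-kernels of Dirac operators on $M$ from the realisation of the discrete series on $G/K$, and relate the outcome to the assembly map.

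We use none of these results, and evaluate the left hand side of \eqref{eq intro} from its definition. It is the index of an odd operator on the Hilbert space
\[
W = \bigl(\Hbar \otimes \Delta \otimes L^2(N, \SSS_N)\bigr)^K,
\]
with $\Delta$ the spinor module of $\g/\kk$. The eigenspaces of $D_N^2$ cut $W$ into \emph{finite-dimensional} graded pieces, which this operator preserves. On each piece, its index is just the even dimension minus the odd dimension, and $D_N$ shows that this is zero unless the eigenvalue is zero. Hence
\[
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = \sdim \bigl(\Hbar \otimes \Delta \otimes \ker D_N\bigr)^K.
\]
Harish-Chandra's character formula and Paradan's theorem now give \eqref{eq intro}. These two results are quoted, as they are in \cite{Hochs}. Apart from them, we only need textbook facts.

Several of the ideas involved are borrowed. The cross-section $N$ and the split form of the Dirac operator come from \cite{Hochs}, Sections 2 and 6; for the latter, see also \cite{HS}, Section 3. Computing an equivariant index from finite-dimensional multiplicity spaces goes back to Bott \cite{Bott} and to Atiyah and Schmid \cite{AS}, and if $N$ is a point, then the last formula is Lafforgue's lemma. The cancellation of nonzero eigenvalues is that of McKean and Singer \cite{MS}. Our contribution is to carry out this count on $M$ itself, directly on the cycle that defines the assembly map.

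\subsection*{Outline of this paper}

Section \ref{sec statement} contains the definitions, the two quoted results and the precise form of \eqref{eq intro}, Theorem \ref{thm main}. We construct $N$ in Section \ref{sec cross}, and count dimensions in Section \ref{sec count}, which completes the proof. Section \ref{sec ind} is a complement, in which the same decomposition gives the induction theorem of \cite{Hochs}.

\section{Quantisation and reduction for semisimple groups} \label{sec statement}

Let $G$ be a connected semisimple Lie group with finite centre, $K<G$ a maximal compact subgroup, and $\g = \kk \oplus \p$ the Cartan decomposition. We suppose that a maximal torus $T<K$ is a Cartan subgroup of $G$, and put $q := \frac{1}{2}\dim \p$. Fix a system $R_c^+$ of positive roots of $(\kk, \torus)$, with half sum $\rho_c$. The irreducible representation of $K$ with highest weight $\eta$ is denoted by $V_{\eta}$. For a finite-dimensional graded space $V$, we write $\sdim V := \dim V^+ - \dim V^-$. Characters and multiplicities of graded representations are counted with the same signs.

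\subsection{The compact case} \label{sec cpt}

A Hamiltonian manifold $(M, \omega, \Phi)$ is \emph{$\Spin^c$-prequantised} if it has an equivariant $\Spin^c$-structure whose determinant line bundle is an equivariant prequantum line bundle for $(M, 2\omega, 2\Phi)$. We write $\SSS_M$ for the graded spinor bundle. By a Dirac operator $D_M$ we mean an invariant, odd, symmetric first order differential operator on $\SSS_M$ whose symbol is given by the Clifford action.

Let $(N, \nu, \Phi^N)$ be a compact $\Spin^c$-prequantised Hamiltonian $K$-manifold, with the symplectic orientation. Its quantisation $\Kind D_N \in R(K)$ is the class of the graded representation $\ker D_N$. Suppose that $\lambda - \rho_c \in i\torus^*$ is a dominant weight, and that $-i\lambda$ is a regular value of $\Phi^N$. Then the reduced space $(N_{\lambda}, \nu_{\lambda})$ at $-i\lambda$ is a compact symplectic orbifold, which inherits a $\Spin^c$-prequantisation (\cite{Paradan}, Definition-Proposition 2.4). The index of its Dirac operator is denoted by $Q(N_{\lambda}, \nu_{\lambda})$.

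\begin{theorem}[Paradan \cite{Paradan}, Theorem 1.7] \label{thm Paradan}
Suppose that $K$ acts on $N$ with abelian stabilisers, and that $\lambda - \rho_c$ is a dominant weight. If $-i\lambda$ is a regular value of $\Phi^N$, then
\[
[\Kind D_N : V_{\lambda - \rho_c}] = Q(N_{\lambda}, \nu_{\lambda}).
\]
If $-i\lambda \notin \Phi^N(N)$, then this multiplicity is zero.
\end{theorem}

Paradan writes the spinor bundle as $\bigwedge^{0, \bullet}T^*N \otimes \tilde L$ for an equivariant line bundle $\tilde L$. Any $\SSS_N$ as above has this form, for an invariant almost complex structure compatible with $\nu$.

\subsection{Discrete series representations} \label{sec ds}

Let $(\pi, \HH)$ be a discrete series representation of $G$, and $\Hbar \cong \HH^*$ its complex conjugate. The matrix coefficients of $\HH$ are square-integrable. Each $K$-type occurs in $\HH$ with finite multiplicity, and $K$-finite vectors are smooth. Let $\lambda \in i\torus^*$ be the Harish-Chandra parameter of $\HH$ that is dominant for $R_c^+$, and let $R_n^+$ be the set of noncompact roots $\beta$ with $(\beta, \lambda) > 0$.

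As in \cite{Hochs}, we assume that $\Ad: K \to \SO(\p)$ lifts to $\Spin(\p)$, which can be arranged by passing to a double cover of $G$. The spinor module $\Delta$ of $\p$ is then a representation of $K$, and $\lambda - \rho_c$ is a dominant weight. We orient $\p$, and thereby grade $\Delta$, so that
\begin{equation} \label{eq grading}
\chi_{\Delta^*}|_T = \prod_{\beta \in R_n^+} \bigl(e^{\beta/2} - e^{-\beta/2}\bigr).
\end{equation}

We need Harish-Chandra's character formula in the following classical form: for each finite-dimensional graded representation $V$ of $K$,
\begin{equation} \label{eq HC}
\sdim \bigl(\Hbar \otimes \Delta \otimes V\bigr)^K = (-1)^q\, [V : V_{\lambda - \rho_c}].
\end{equation}
To recall why this holds, let $\Theta$ be the global character of $\HH$. By \cite{AS}, Section 4, only finitely many $K$-types have nonzero graded multiplicity in $\HH \otimes \Delta^*$, and the resulting virtual character equals $\Theta \chi_{\Delta^*}$ on the regular elements of $T$ (see also \cite{MPV}, Section 3). There, the formulas of Harish-Chandra \cite{HC} and Weyl give
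\[
\Theta \chi_{\Delta^*} = (-1)^q\, \frac{\sum_{w \in W(\kk, \torus)} \det(w)\, e^{w\lambda}}{\prod_{\alpha \in R_c^+} (e^{\alpha/2} - e^{-\alpha/2})} = (-1)^q \chi_{V_{\lambda - \rho_c}}.
\]
This is \eqref{eq HC}, because $(\Hbar \otimes \Delta \otimes V)^K = \Hom_K(\HH \otimes \Delta^*, V)$.

\subsection{The assembly map and the reduction map} \label{sec assembly}

Let $G$ act properly and cocompactly on an even-dimensional manifold $M$ with an equivariant $\Spin^c$-structure. Then $M$ is complete, so $D_M$ is essentially self-adjoint on $\LL := L^2(M, \SSS_M)$. Choose a normalising function $b$ whose Fourier transform has compact support, and set $F := b(D_M)$. This operator is odd, self-adjoint and $G$-equivariant. It has finite propagation, so it preserves the space $\LL_c$ of compactly supported $L^2$-sections. It represents the class $[D_M] \in K_0^G(M)$, which does not depend on $b$, on the zeroth order part of $D_M$, or on the invariant metric. (See \cite{HR}, Chapter 10.)

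Our inner products are linear in the first entry. Let $C_c(G)$ act on $\LL_c$ from the left, by $f \cdot s = \int_G f(g)\, gs \, dg$, and let $\E$ be the completion of $\LL_c$ for the $C^*_rG$-valued inner product
\[
\langle s, t \rangle (g) := (s, gt).
\]
Then $F$ extends to $\E$, and the assembly map is defined by $\mu_M^G[D_M] := [\E, F] \in K_0(C^*_rG)$; see \cite{BCH, Valette}.

The reduction map $R_G^{\HH}$ is induced by $\pi: C^*_rG \to \K(\HH)$, followed by the Morita isomorphism $K_0(\K(\HH)) \cong \Z$. So it takes $[\E, F]$ to the index of the odd, self-adjoint Fredholm operator $1 \otimes F$ on $\Hbar \otimes_{C^*_rG} \E$:
\begin{equation} \label{eq def R}
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = \sdim \ker (1 \otimes F).
\end{equation}
This Hilbert space is the separated completion of $\Hbar \otimes \LL_c$ for the form
\begin{equation} \label{eq form}
(\bar v \otimes s, \bar w \otimes t) = \bigl(\pi(\langle s, t\rangle) w, v\bigr) = \int_G (s, gt)\, (\pi(g)w, v)\, dg.
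\end{equation}
For compact $G$, the integer \eqref{eq def R} is the multiplicity of $\HH$ in the equivariant index of $D_M$.

\subsection{The result} \label{sec result}

The \emph{strongly elliptic set} $\gse$ consists of the elements of $\g^*$ with compact stabilisers. We regard $\kk^*$ as the annihilator of $\p$ in $\g^*$. Let $(M, \omega, \Phi)$ be a $\Spin^c$-prequantised Hamiltonian $G$-manifold, such that the action is proper, $M/G$ is compact and $\Phi(M) \subset \gse$.

We will see in Section \ref{sec cross} that $N := \Phi^{-1}(\kk^*)$ is a compact $\Spin^c$-prequantised Hamiltonian $K$-manifold, that $TM|_N = \p \oplus TN$, and that $M$ and $N$ have the same reduced space $(M_{\lambda}, \omega_{\lambda})$ at $-i\lambda$. We take the $\Spin^c$-structure on $M$ to be oriented by the orientation of $\p$ fixed above and the symplectic orientation of $N$. As in \cite{Hochs}, the integer $Q(M_{\lambda}, \omega_{\lambda})$ is the one defined in Subsection \ref{sec cpt}.

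\begin{theorem}[Hochs \cite{Hochs}, Subsection 1.5] \label{thm main}
In this situation, suppose that $G$ acts on $M$ with abelian stabilisers. If $-i\lambda$ is a regular value of $\Phi$, then
\[
\boxed{R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = (-1)^{\frac{\dim G/K}{2}}\, Q(M_{\lambda}, \omega_{\lambda}).}
\]
If $-i\lambda \notin \Phi(M)$, then $R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = 0$.
\end{theorem}

\begin{remark}
Reversing the orientation of $M$ changes the sign of $[D_M]$, so the theorem requires an orientation convention. Ours is the formula \eqref{eq grading} from which the sign is computed in \cite{Hochs}. The same product is also given for $\chi_{\Delta}$ there, but in fact $\chi_{\Delta} = (-1)^q \chi_{\Delta^*}$.
\end{remark}

\section{The cross-section} \label{sec cross}

In this section we express $M$, its spinor bundle and its Dirac operator in terms of $N$.

\subsection{The manifold}

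The following lemma is a form of the symplectic cross-section theorem (compare \cite{LMTW} and \cite{Hochs}, Section 2).

\begin{lemma} \label{lem cross}
The set $N = \Phi^{-1}(\kk^*)$ is a compact, $K$-invariant symplectic submanifold of $M$, with momentum map $\Phi^N := \Phi|_N$, and $[g,n] \mapsto gn$ is a diffeomorphism $G \times_K N \to M$. An element of $\kk^*$ is a regular value of $\Phi$ if and only if it is one of $\Phi^N$, and the two reduced spaces at such a value coincide.
\end{lemma}

\begin{proof}
Identify $\g^*$ with $\g$ by the Killing form. Each value of $\Phi$ lies in the Lie algebra of its own stabiliser, which is conjugate to a subgroup of $K$. So every $G$-orbit meets $N$.

Let $n \in N$, $\xi := \Phi(n)$ and $X \in \p$. Since $G_{\xi}$ is compact, it contains $\exp X$ only if $X = 0$. If $\Ad(\exp X)\xi \in \kk$, then the Cartan involution shows that $\Ad(\exp X)\xi = \Ad(\exp(-X))\xi$. So $\exp 2X \in G_{\xi}$, and $X = 0$. Because $G = K \exp \p$, we find that $\Ad(g)\xi \in \kk$ only if $g \in K$. Hence $G_{\xi} \subset K$, and $G \times_K N \to M$ is bijective.

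Also, $X \mapsto [X, \xi]$ is injective on $\p$, hence an automorphism of $\p$. By equivariance, $T_n\Phi$ therefore maps $\p \cdot n := \{X_n; X \in \p\}$ isomorphically onto $\p$. So zero is a regular value of the $\p$-component $\Phi_{\p}$ of $\Phi$, the set $N = \Phi_{\p}^{-1}(0)$ is a submanifold, and
\[
T_nM = \p \cdot n \oplus T_nN \cong \p \oplus T_nN.
\]
Thus our bijection is a diffeomorphism, and $N$ is compact because $N/K \cong M/G$ is. By the momentum map equation, $T_nN = \ker T_n\Phi_{\p}$ is the symplectic orthogonal of $\p \cdot n$. As the two spaces are complementary, $\nu := \omega|_N$ is symplectic, and $\Phi^N$ is a momentum map for it.

Finally, $T_n\Phi$ is the direct sum of the isomorphism $\p \cdot n \to \p$ and $T_n\Phi^N$. Moreover, $\Phi^{-1}(\xi) = (\Phi^N)^{-1}(\xi)$ and $G_{\xi} = K_{\xi}$. This proves the last claim.
\end{proof}

\subsection{The Dirac operator} \label{sec Dirac}

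Give $M$ the invariant metric defined by the Killing form on $\p$ and a $K$-invariant metric on $N$, with $\p \perp TN$. The complex Clifford algebra $\Cl(\p)$ equals $\End(\Delta)$, so
\[
\SSS_M|_N = \Delta \otimes \SSS_N, \qquad \text{where } \SSS_N := \Hom_{\Cl(\p)}(\Delta, \SSS_M|_N).
\]
A vector $X + y \in \p \oplus TN$ acts as $c(X) \otimes 1 + \gamma \otimes c(y)$, with $\gamma$ the grading operator of $\Delta$, and $\SSS_N$ is a $K$-equivariant spinor bundle on $N$ with the symplectic orientation. Since $K$ acts on $\Delta$ through $\Spin(\p)$, the determinant line bundle of $\SSS_N$ is the restriction of that of $\SSS_M$. A prequantum connection restricts to a prequantum connection, so $N$ is $\Spin^c$-prequantised.\footnote{The $\Spin^c$-structure that $M_{\lambda} = N_{\lambda}$ inherits from $\SSS_N$ is also the one obtained by reducing $\SSS_M$ directly. Reduction splits off the spinor module of the normal directions, and $\SSS_N$ is $\SSS_M|_N$ with that of $\p$ already split off. See \cite{HM}, Propositions 3.13 and 3.14.}

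Put
\[
U := \Delta \otimes L^2(N, \SSS_N), \qquad B := \gamma \otimes D_N.
\]
Sections of $\SSS_M = G \times_K (\Delta \otimes \SSS_N)$ are functions $s: G \to U$ with $s(gk) = k^{-1}s(g)$. The group $G$ acts on them by left translation, and $(s,t) = \int_G (s(g), t(g))\, dg$. Let $\{X_j\}$ be an orthonormal basis of $\p$, acting on such functions as left invariant vector fields. The operator
\begin{equation} \label{eq DM}
D_M := \sum_j c(X_j) X_j + B
\end{equation}
preserves the condition $s(gk) = k^{-1}s(g)$. It is $G$-invariant, odd and symmetric, and its symbol is given by the Clifford action just described. So we may use it to define $F$.

\section{The multiplicity of a discrete series representation} \label{sec count}

We now compute \eqref{eq def R}. The symplectic structure plays no role in this.

\begin{theorem} \label{thm count}
We have
\[
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = \sdim \bigl(\Hbar \otimes \Delta \otimes \ker D_N\bigr)^K.
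\]
\end{theorem}

\subsection{The Hilbert space}

Let $W := (\Hbar \otimes U)^K$, graded by the grading of $U$. For $u \in \Hbar \otimes U$ and $v \in \HH$, define the continuous function $u_v: G \to U$ by contraction:
\[
(\bar e \otimes \sigma)_v(g) := (v, \pi(g)e)\, \sigma \qquad (e \in \HH,\ \sigma \in U).
\]
If $u \in W$, then $u_v(gk) = k^{-1}u_v(g)$, so that $u_v$ is a section of $\SSS_M$.

\begin{lemma} \label{lem J}
There is an even unitary isomorphism $J: \Hbar \otimes_{C^*_rG} \E \to W$ such that for all $v \in \HH$, $s \in \LL_c$ and $u \in W$,
\begin{equation} \label{eq pairing}
\bigl(J(\bar v \otimes s), u\bigr) = (s, u_v).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
J(\bar v \otimes s) := \int_G \overline{\pi(x)^{-1}v} \otimes s(x)\, dx.
\]
This vector is $K$-invariant because $s(xk^{-1}) = ks(x)$, and \eqref{eq pairing} follows by taking the inner product under the integral sign. Substituting $y = g^{-1}x$, we get
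\[
\begin{split}
\bigl(J(\bar v \otimes s), J(\bar w \otimes t)\bigr) &= \int_G \int_G \bigl(\pi(xy^{-1})w, v\bigr)\, \bigl(s(x), t(y)\bigr)\, dy\, dx \\
&= \int_G (\pi(g)w, v)\, (s, gt)\, dg.
\end{split}
\]
This is \eqref{eq form}, so $J$ is an isometry. If $u$ is orthogonal to its range, then $u_v = 0$ for all $v$ by \eqref{eq pairing}. Evaluating at the identity of $G$ gives $u = 0$.
\end{proof}

\subsection{Finite-dimensional blocks}

Write $F_W := J(1 \otimes F)J^{-1}$. Since $N$ is compact, $U$ is the orthogonal sum of the eigenspaces $U_{\tau}$ of $B^2 = 1 \otimes D_N^2$. These are finite-dimensional graded representations of $K$, consisting of smooth sections, and they are preserved by $B$ and by each $c(X_j)$. So $W$ is the orthogonal sum of the graded spaces
\[
W_{\tau} := (\Hbar \otimes U_{\tau})^K.
\]
As the $K$-multiplicities of $\HH$ are finite, each $W_{\tau}$ is finite-dimensional. Its elements are finite sums $\sum_i \bar e_i \otimes \sigma_i$, with $\sigma_i \in U_{\tau}$ and with $K$-finite, hence smooth, vectors $e_i$.

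\begin{lemma} \label{lem blocks}
The operator $F_W$ preserves each space $W_{\tau}$.
\end{lemma}

\begin{proof}
The operator
\[
A := \sum_j \bar\pi(X_j) \otimes c(X_j) + 1 \otimes B
\]
is symmetric and commutes with $K$. So it preserves $W_{\tau}$, and $W_{\tau}$ has a basis of eigenvectors of $A$, with real eigenvalues. Let $u$ be one of these, say $Au = au$, and let $v \in \HH$. The section $u_v(g) = \sum_i (v, \pi(g)e_i)\sigma_i$ is smooth, and \eqref{eq DM} gives
\[
D_M u_v = (Au)_v = a u_v.
\]
It is square-integrable because $\HH$ is in the discrete series. Since $D_M$ is essentially self-adjoint, $u_v$ is an eigenvector of its closure, and $Fu_v = b(a)u_v$. By \eqref{eq pairing}, we have for all $s \in \LL_c$,
\[
\bigl(J(\bar v \otimes s), F_W u\bigr) = \bigl(J(\bar v \otimes Fs), u\bigr) = (Fs, u_v) = (s, b(a)u_v) = \bigl(J(\bar v \otimes s), b(a)u\bigr).
\]
Hence $F_W u = b(a)u$.
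\end{proof}

\begin{proof}[Proof of Theorem \ref{thm count}]
By Lemma \ref{lem blocks}, the finite-dimensional space $\ker F_W$ is the direct sum of the kernels of the restrictions $F_W|_{W_{\tau}}$. The kernel of an odd self-adjoint operator on a finite-dimensional graded space has the same graded dimension as that space. So \eqref{eq def R} gives
\[
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = \sum_{\tau} \sdim W_{\tau}.
\]
If $\tau > 0$, then $1 \otimes B$ is an odd automorphism of $W_{\tau}$, so that $\sdim W_{\tau} = 0$. The remaining term is the graded dimension of $W_0 = (\Hbar \otimes \Delta \otimes \ker D_N)^K$.
\end{proof}

\subsection{Corollary: $[Q,R]=0$ at the discrete series}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm count} and \eqref{eq HC},
\[
R_G^{\HH}\bigl(\mu_M^G[D_M]\bigr) = (-1)^q\, [\Kind D_N : V_{\lambda - \rho_c}].
\]
We saw in Section \ref{sec cross} that $N$ is a compact $\Spin^c$-prequantised Hamiltonian $K$-manifold. Its stabilisers $K_n \subset G_n$ are abelian, so Theorem \ref{thm Paradan} applies. If $-i\lambda \notin \Phi(M)$, then the multiplicity on the right is zero. If $-i\lambda$ is a regular value of $\Phi$, then by Lemma \ref{lem cross} it is a regular value of $\Phi^N$, and the multiplicity equals $Q(N_{\lambda}, \nu_{\lambda}) = Q(M_{\lambda}, \omega_{\lambda})$.
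\end{proof}

\section{Complement: quantisation commutes with induction} \label{sec ind}

We did not need the induction theorem of \cite{Hochs}, but it also follows from \eqref{eq DM}. For a representation $V$ of $K$, the Dirac induction $\DInd_K^G[V] \in K_0(C^*_rG)$ is the class given by the construction of Subsection \ref{sec assembly} for the operator $\sum_j c(X_j)X_j$ on $G \times_K (\Delta \otimes V) \to G/K$.

\begin{theorem}[Hochs \cite{Hochs}, Theorem 4.5]
In the setting of Subsection \ref{sec Dirac},
\[
\mu_M^G[D_M] = \DInd_K^G(\Kind D_N).
\]
\end{theorem}

\begin{proof}
Write $\LL = \LL_0 \oplus \LL_1$, where the summands consist of the sections with values in $U_0 = \Delta \otimes \ker D_N$ and in $U_0^{\perp}$, respectively. The two projections commute with $G$ and $D_M$, and preserve smoothness and compactness of supports. So $(\E, F) = (\E_0, F_0) \oplus (\E_1, F_1)$. Since $B$ vanishes on $U_0$, the first summand represents $\DInd_K^G(\Kind D_N)$.

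The operators $B$ and $\sum_j c(X_j)X_j$ anticommute. For smooth, compactly supported $s \in \LL_1$, this gives $\|D_M s\|^2 \geq \|Bs\|^2 \geq \tau_1 \|s\|^2$, with $\tau_1$ the least positive eigenvalue of $D_N^2$. So $F$ is invertible on $\LL_1$. Let $C^*_rG$ act on $L^2(G)$ by right convolution. For $f, f' \in C_c(G)$, we have
\[
\bigl(f * \langle s, t\rangle, f'\bigr)_{L^2(G)} = (f \cdot s, f' \cdot t).
\]
Hence $f \otimes s \mapsto f \cdot s$ identifies $L^2(G) \otimes_{C^*_rG} \E_1$ with $\LL_1$, and $1 \otimes F_1$ with $F|_{\LL_1}$. The action of $C^*_rG$ on $L^2(G)$ is faithful, so $P \mapsto 1 \otimes P$ is an injective $*$-homomorphism on the adjointable operators on $\E_1$, and preserves spectra. Therefore $F_1$ is invertible, and $[\E_1, F_1] = 0$.
\end{proof}

\subsection*{Assumptions and notation}

\begin{itemize}
\item Manifolds and actions are smooth, and momentum maps are equivariant.
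\item $dg$: a Haar measure on $G$, which is both left and right invariant.
\item $c$: the Clifford action, with $c(X)$ skew-adjoint and $c(X)^2 = -\|X\|^2$.
\item $\bar v$, $\bar \pi$: the vector of $\Hbar$ given by $v \in \HH$, and the representation $\bar\pi(g)\bar v = \overline{\pi(g)v}$.
\item $(-)^K$: invariants for the diagonal action of $K$. Tensor products of Hilbert spaces are completed.
\end{itemize}

\end{document}
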